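\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\def\P{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\title[Exact comparison of sequential experiments]{Exact comparison of sequential experiments and Bayesian testing with arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many observations from one regular parametric model are needed, on average, to produce observations from another when the parameter is unknown, sampling is sequential, and no approximation error is allowed. The optimal asymptotic rate is the largest ratio of the Kullback--Leibler divergences of the two models, and one scheme attains it at all parameter values simultaneously. Hence these divergences alone decide which model is more informative in sequential decision problems. For composite hypothesis testing in an exponential family, we deduce a Wiener approximation that is uniform over all priors, and we identify the Bayes risk to first order for every prior. We also obtain the optimal rate of a Bernoulli factory with many outputs.
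\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be observed one at a time, at a price $c>0$ each. Given $\Theta=u$, they are independent with law
\begin{equation}\label{expfam}
P_u(dx)=e^{ux-B(u)}\nu(dx).
\end{equation}
Here $\nu$ is not a point mass, and $\Theta$ has a prior $\mu$ on the interior $N^\circ$ of the natural parameter interval. For a threshold $\theta_0\in N^\circ$, the hypotheses
\[H_0:\ \Theta\le\theta_0,\qquad H_1:\ \Theta>\theta_0\]
lead to the Bayes risk
\begin{equation}\label{V}
V(c)=\inf_{\tau,d}\big\{\P(d=1,\Theta\le\theta_0)+\P(d=0,\Theta>\theta_0)+c\,\E[\tau]\big\},
\end{equation}
where $\tau$ is a stopping time and $d\in\{0,1\}$ is the terminal decision. Ekstr\"om and Wang \cite{EW} studied this problem for arbitrary $\nu$ and $\mu$.

The traditional way to evaluate \eqref{V} is to replace the data by a Wiener process with unknown drift. For an arbitrary prior, it is not clear that this is legitimate. The risk tends to zero with $c$, the error probabilities of a good test range from order one down to about $c$, and an irregular prior makes unboundedly many scales of $|\Theta-\theta_0|$ relevant at once. Weak convergence at a fixed scale does not control these effects.

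We therefore ask a more basic question. Given two models $(P_u)$ and $(Q_u)$, how many observations from $P_u$ are needed to manufacture $n$ observations whose law is \emph{exactly} $Q_u^n$, whatever the unknown $u$ may be? An answer compares the two models in all sequential decision problems at once.

\subsection{Literature review}
For \eqref{V}, concavity of the risk in the posterior probability is proved in \cite{EW}. The monotonicity in time conjectured there was established, under integrability conditions, by Bayraktar and Wang \cite{BW}. The Wiener problem goes back to Chernoff \cite{Ch} and Bather \cite{Ba}, and its optimal boundaries for general priors are characterised in \cite{EV}. Bickel and Yahav \cite{BY} and Lai \cite{Lai} justify Wiener approximations for priors whose densities behave regularly at the threshold. For separated hypotheses the risk is instead of order $c\log(1/c)$; see \cite{Ch59,Sch,KS}.

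The comparison of experiments by exact simulation is due to Blackwell \cite{Bl}. With large \emph{fixed} sample sizes and two parameter values, it is governed by the whole family of R\'enyi divergences \cite{MPST}; finite parameter sets are treated in \cite{FFHT}. Sequential experiments are compared in \cite{Gr,GT}. Closest in spirit to our result are two papers on information costs. Morris and Strack \cite{MS} generate experiments with two parameter values by stopping a Wiener process, at a cost given by Kullback--Leibler divergences. Pomatto, Strack and Tamuz \cite{PST} single out these divergences axiomatically for finitely many parameter values.

When both models are coins, exact simulation is the Bernoulli factory problem of Keane and O'Brien \cite{KO}. Fast algorithms for a single output are given in \cite{NP,HNP}, and a lower bound based on Fisher information appears in \cite{Me}. Nacu and Peres \cite{NP} ask whether the entropy bound can be attained when many outputs are wanted.

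\subsection{Contribution of this article}
Let $I_P(u,v)$ and $I_Q(u,v)$ be the Kullback--Leibler divergences in two regular models with a common bounded parameter set $U$ of any finite dimension. The models need not be exponential families. Our main result, Theorem~\ref{main}, states that the optimal expected number of $P$-observations per exact $Q$-observation is asymptotically
\begin{equation}\label{rate}
r(u)=\sup_{v\in U,\ v\ne u}\frac{I_Q(u,v)}{I_P(u,v)}.
\end{equation}
The lower bound is Wald's classical argument. What is new, to our knowledge, is that it is attained: without error, on a continuum of parameter values, and at all of them by the same scheme. The proof first produces almost the right law at almost the optimal rate. It then simulates the remaining difference exactly, by a method that is inefficient but rarely needed.

For the testing problem, let $V_W(c)$ be the Bayes risk when one observes a Wiener process with drift $\sqrt{B''(\theta_0)}\,(\Theta-\theta_0)$. We prove that
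\[V(c)\le(1+\eps)V_W(c)+C_\eps\, c\log(1/c),\]
and the same with $V$ and $V_W$ interchanged, where $C_\eps$ does not depend on the prior. For every prior, either $V(c)\sim V_W(c)$ as $c\to0$, or $V(c)$ is asymptotic to an explicit multiple of $c\log(1/c)$.

Section~\ref{prel} contains the assumptions and the lower bound. Section~\ref{coins} constructs coins with prescribed dependence on the parameter. Sections~\ref{finite} and \ref{general} prove the main theorem, first for finite sample spaces and then in general. Section~\ref{testing} returns to \eqref{V}, and Section~\ref{further} treats Bernoulli factories.

\section{Preliminaries on regular families}\label{prel}

Let $O\subseteq\R^l$ be open. Consider mutually equivalent probability measures $Q=(Q_u)_{u\in O}$ on a standard Borel space, and let $\lambda$ be one of them. We call $Q$ \emph{regular} if it has $\lambda$-densities $q_u(z)=e^{\ell_z(u)}$ with $\ell_z\in C^\infty(O)$ such that
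\begin{equation}\label{reg}
\int \sup_{u\in K'}q_u(z)\,\big(1+\|\ell_z\|_{C^j(K')}\big)^j\,\lambda(dz)<\infty
\end{equation}
for every compact $K'\subset O$ and every integer $j\ge0$. The functions $u\mapsto Q_u(S)$ and
\[I_Q(u,v)=\int\log(q_u/q_v)\,dQ_u\]
are then smooth. The Fisher information matrix is denoted by $J_Q(u)$. A regular family $P$ is \emph{non-degenerate} if $u\mapsto P_u$ is injective and $J_P$ is positive definite.

\begin{remark}
Exponential families of any dimension are regular on the interior of the natural parameter space. Indeed, a compact subset of the interior lies in a polytope within the interior, and $e^{u\cdot x}$ is largest at a vertex. Smooth positive families on finite sets are also regular, as are the logistic and Student location--scale families.
\end{remark}

Until the end of Section~\ref{general}, $P$ and $Q$ are regular families on $O$, and $P$ is non-degenerate. We fix a non-empty bounded open set $U$ with closure $K\subset O$, and we put
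\[K_L=\{u:\dist(u,K)\le\delta/L\},\]
where $\delta\in(0,1]$ is so small that $K_{1/2}\subset O$. The letter $C$ denotes finite constants that may change between appearances.

\begin{lemma}\label{basic}
{\rm(i)} On $K_1\times K_1$, the divergence $I_P(u,v)$ lies between two positive multiples of $|u-v|^2$. The function $r$ in \eqref{rate} has a continuous extension to $K_1$ such that
\begin{equation}\label{dom}
I_Q(u,v)\le r(u)I_P(u,v),\qquad J_Q(u)\le r(u)J_P(u)
\end{equation}
for $u\in K_1$ and $v\in K$.

{\rm(ii)} For each $\eta\in(0,1)$, grouping the observations by a suitable finite partition gives a family $P'$ that is non-degenerate near $K_{1/2}$ and satisfies $I_{P'}\ge(1-\eta)I_P$ on $K_{1/2}\times K_{1/2}$.
\end{lemma}

\begin{proof}
Consider the compact set of triples $(u,v,e)$ with $u,v\in K_{1/2}$, $|e|=1$ and $v-u=|v-u|e$. On this set, define $i_Q=I_Q(u,v)/|u-v|^2$ if $u\ne v$, and $i_Q=\frac12e^TJ_Q(u)e$ if $u=v$. Define $i_P$ in the same way. Both are continuous by Taylor's formula, and $i_P>0$.

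For $u\in K_1$, let $r(u)$ be the maximum of $i_Q/i_P$ over the triples with $v\in K\cup\{u\}$. This agrees with \eqref{rate} on $U$ and satisfies \eqref{dom}. It is upper semicontinuous by compactness. It is lower semicontinuous because the ratio is continuous in $u$ for fixed $v\neq u$, and also for fixed $e$ with $v=u$.

For (ii), take refining finite partitions that generate the $\sigma$-field, and discard null cells. Grouping replaces likelihood ratios and scores by their conditional expectations. By Jensen's inequality and martingale convergence, $i_{P'}$ increases pointwise to $i_P$. The convergence is uniform by Dini's theorem, so eventually $i_{P'}\ge(1-\eta)i_P$. Finally, a smooth map that is an injective immersion on a compact set remains so on a neighbourhood of it.
\end{proof}

A \emph{procedure} draws independent observations from $P_u$, may use auxiliary randomisation, stops at a time $\tau$, and returns an output. Its rules do not involve $u$. Its \emph{cost} at $u$ is $\E_u[\tau]$, and subroutines always use fresh observations. An \emph{$n$-simulator} is a procedure that, for every $u\in U$, terminates almost surely with an output of law $Q_u^n$.

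\begin{lemma}\label{lower}
Every $n$-simulator satisfies $\E_u[\tau]\ge n\,r(u)$ for all $u\in U$.
\end{lemma}

\begin{proof}
Suppose that $\E_u[\tau]<\infty$. By Wald's identity, the divergence between the laws of the stopped data under $u$ and under $v$ is $\E_u[\tau]I_P(u,v)$. Passing to the output cannot increase the divergence, so this is at least $nI_Q(u,v)$.
\end{proof}

An \emph{attempt} is a procedure that may report failure, so that its output law is a sub-probability measure. Repeating an attempt until it succeeds produces the normalised law. By Wald's identity, the cost is then divided by the success probability.

\begin{lemma}\label{mix}
Suppose that finitely many attempts have output laws $R_{j,u}$ and costs $c_j(u)$, and that $\sum_jw_jR_{j,u}=Q_u^n$ on $U$ for some constants $w_j\ge0$. Then there is an $n$-simulator of cost $\sum_jw_jc_j(u)$.
\end{lemma}

\begin{proof}
Let $w=\sum_jw_j$. Choosing attempt $j$ with probability $w_j/w$ gives an attempt with output law $Q_u^n/w$. Repeat it until it succeeds.
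\end{proof}

\section{Exact coins}\label{coins}

In this section and the next, $P$ has a finite sample space, which we identify with the standard basis of $\R^b$. Then $p(u)=\E_u[X_1]$ is the vector of probabilities. Since $p$ is an injective immersion, there is a smooth compactly supported map $\Phi:\R^b\to\R^l$ with $\Phi(p(u))=u$ on $K_1$. For $L\ge1$ and $g$ smooth near $K_L$, put
\[\|g\|_L=\max_{|\beta|\le b+3}L^{-|\beta|}\sup_{K_L}|\partial^\beta g|.\]
We first show that a function varying on the scale $1/L$ has a bounded unbiased estimator of cost $O(L^2)$. The proof uses a Poisson product, a standard device in exact simulation \cite{BPRF}. All constructions in this section depend measurably on $g$.

\begin{lemma}\label{unbiased}
There is $C_0\ge1$ such that, for all $L\ge1$ and all $g$, some procedure of cost at most $C_0L^2$ returns a real number $\hat g$ with
\[|\hat g|\le C_0\|g\|_L,\qquad \E_u[\hat g]=g(u)\quad(u\in K).\]
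\end{lemma}

\begin{proof}
We may assume that $\|g\|_L=1$. For $\omega\in\R^b$, let $T$ be an auxiliary Poisson variable of mean $1+|\omega|^2$, and put
\[W_\omega=e\prod_{j=1}^T\frac{|\omega|^2+\mathrm i\,\omega\cdot X_j}{1+|\omega|^2}.\]
Then $|W_\omega|\le e$ and $\E_u[W_\omega]=e^{\mathrm i\omega\cdot p(u)}$.

Suppose first that $g$ is supported in a subset of the interior of $K_L$ of diameter at most $1/L$, and extend it by zero. Multiplying $g\circ\Phi$ by a cut-off function on the scale $1/L$ gives a function $\tilde g$ on $\R^b$ with $\tilde g\circ p=g$ on $K$. It is supported in a ball of radius $C/L$, and $|\partial^\beta\tilde g|\le CL^{|\beta|}$ for $|\beta|\le b+3$. Fourier inversion and integration by parts give
\[\tilde g(x)=\int e^{\mathrm i\omega\cdot x}\alpha(\omega)\varpi(\omega)\,d\omega,\qquad|\alpha|\le C,\]
where $\varpi$ is the probability density proportional to $(1+|\omega|/L)^{-b-3}$. Draw $\omega$ from $\varpi$ and return the real part of $\alpha(\omega)W_\omega$. This estimator is bounded and unbiased, and its cost is $\int(1+|\omega|^2)\varpi\,d\omega\le CL^2$.

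For general $g$, take a smooth partition of unity $(\psi_j)$ consisting of lattice translates of a fixed function, rescaled so that the supports have diameter $\delta/(2L)$. Keep those $j$ for which $\supp\psi_j$ meets $K$. Draw $m=\lceil L^2\rceil$ observations, with mean $\bar X$, and call $j$ eligible if
\[\dist\big(\bar X,p(\supp\psi_j)\big)\le2/L.\]
Since $\Phi$ is Lipschitz, the number of eligible indices is at most a constant $C_1$. Select one index or none, giving probability $1/C_1$ to each eligible index. Let $\pi_j(u)$ be the overall probability of selecting $j$.

Chebyshev's inequality gives $\pi_j\ge1/(2C_1)$ on $\supp\psi_j$. Moreover, $|\partial^\beta\pi_j|\le CL^{|\beta|}$ on $K_1$. Indeed, the first derivatives of the log-likelihood are $O(\sqrt m)$ in every $L^q$ with $q<\infty$, and its higher derivatives are $O(m)$. Thus the first part of the proof applies to $g_j=g\psi_j/\pi_j$, with uniform constants. If $j$ is selected, return the estimator of $g_j$, and otherwise return $0$. The mean is $\sum_j\pi_jg_j=g$ on $K$.
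\end{proof}

A \emph{coin} is a procedure with output heads or tails, and its probability is that of heads. Part (ii) below uses the two-coin algorithm of \cite{GLR}.

\begin{lemma}\label{coin}
The following coins exist for $u\in K$. Here $t\in\R$ is arbitrary, and $C$ does not depend on $t$, $g$, $L$ or $\kappa$.
\begin{itemize}
\item[(i)] If $C_0\|g\|_L\le1$, a coin of probability $(1+g(u))/2$ and cost at most $C_0L^2$.
\item[(ii)] A coin with log-odds $t+g(u)$ and cost at most $CL^2e^{C\|g\|_L}$.
\item[(iii)] For an integer $\kappa\ge1$, a coin with log-odds $t+\kappa g(u)$ and cost at most $C\kappa^2e^{C\|g\|_1}$.
\item[(iv)] If $g\le-1$ on $K_1$, a coin of probability $e^{g(u)}$ and cost at most $C\|g\|_1^C$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), return heads with probability $(1+\hat g)/2$.

For (ii), let $G=1+C_0\|g\|_L$, and use (i) to toss a Poisson$(2G)$ number of coins of probability $(G-g)/(2G)$. None of them shows heads with probability $e^{g-G}$, so we have a coin of that probability. Now make the following attempt. With probability $e^t/(1+e^t)$, toss this coin and return heads if it shows heads. With the complementary probability, return tails with probability $e^{-G}$. In all other cases, fail. The success probability is at least $e^{-2G}$, and the odds given success are $e^{t+g}$.

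For (iii), use (ii) with $L=1$ to run a simple random walk whose steps have log-odds $t/\kappa+g$. Started at $0$, it reaches $\kappa$ before $-\kappa$ with odds $e^{t+\kappa g}$, and the expected number of steps is at most $\kappa^2$.

For (iv), put $L=2\|g\|_1$ and $w=-g/L\in[1/L,1/2]$. Then
\[\|\log(w/(1-w))\|_L\le C+\log L,\]
so (ii) provides a coin of probability $w$ at cost $CL^C$. A Poisson$(L)$ number of tosses shows no heads with probability $e^{-Lw}=e^g$.
\end{proof}

\section{Simulation on finite sample spaces}\label{finite}

Assume now that $Q$ also has a finite sample space, written as $\{0,e_1,\dots,e_k\}\subset\R^k$ with $k\geq1$. Its probabilities have the form $\exp\{f(u)\cdot z-D(f(u))\}$, where $f$ is smooth and $D(t)=\log(1+\sum_ie^{t_i})$. Let $a(u)$ and $\Gamma(u)$ be the mean and the covariance matrix of $Q_u$, and let $F=f'$. Then $\Gamma$ is positive definite, $a'=\Gamma F$ and $J_Q=F^T\Gamma F$. For $z=(z_1,\dots,z_n)$, write $q_u^n(z)$ for its probability and put
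\[s_u=s_u(z)=n^{-1/2}\sum_{i=1}^n(z_i-a(u)).\]

We need a smooth cut-off that removes the samples that are atypical for $u$. Fix $\eps\in(0,1/2)$ and $A\ge1$, and put $e_{k+i}=-e_i$. For $1\le j\le2k$, let $Q_{j,u}$ be obtained from $Q_u$ by adding $e_j/(A\sqrt n)$ to $f(u)$. Define
\[\Lambda_j(u,z)=\frac{dQ_{j,u}^n}{dQ_u^n}(z),\qquad\chi_j=\frac1{1+\eps\Lambda_j},\qquad\chi=\prod_{j=1}^{2k}\chi_j.\]
This choice is made because of the telescoping identity
\begin{equation}\label{tele}
1-\chi=\eps\sum_{j=1}^{2k}\Lambda_j\,\chi_1\cdots\chi_j.
\end{equation}

The next lemma simulates the typical part $\chi Q_u^n$ approximately. Locally it uses the Gaussian randomisation familiar from Le Cam's theory \cite{LC}: an estimate of $u$ is plugged in, and the output is given a reduced variance to make up for the estimation error. The additional point is that the resulting density is controlled, relative to $Q_u^n$, at \emph{every} pair $(u,z)$.

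\begin{lemma}\label{approx}
Given $\eps\in(0,1/2)$ and $\eps'>0$, one can choose $A$ so that the following holds for all large $n$. There is an attempt with output law $(1-\eps)\rho(u,z)Q_u^n(dz)$ and cost at most $(r(u)+3\eps)n$ on $K$, such that
\[\max_z\|\rho(\cdot,z)-\chi(\cdot,z)\|_{\sqrt n}\le\eps'.\]
\end{lemma}

\begin{proof}
The function $G(y)=\prod_{j=1}^{2k}(1+\eps e^{e_j\cdot y})^{-1}$ vanishes at infinity. Choose a smooth compactly supported $G_0:\R^k\to[0,1]$ with $|G-G_0|\le\eps'/2$. Constants denoted by $C$ may depend on $\eps$, $G_0$ and $A$. Those denoted by $C'$ do not depend on $A$.

\emph{Step 1: construction.}
Draw a pilot sample of size $\lceil\sqrt n\rceil$, let $\check u$ maximise its likelihood over $K_1$, and put $\gamma=r(\check u)+2\eps$. Draw $m=\lceil\gamma n\rceil$ further observations. Denote their mean by $\bar X$ and their likelihood by $p_v^m$, and let $\hat u$ maximise $p_v^m$ over $K_1$. The pilot estimate is uniformly consistent, so the cost is as claimed.

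The attempt fails outside the event
\[\mathcal E=\big\{\hat u\in\operatorname{int}K_1,\ \ |\bar X-p(\hat u)|\le n^{-1/4},\ \ r(\hat u)\le\gamma-\eps\big\}.\]
On $\mathcal E$, evaluate all matrices at $\hat u$ and put
\[M=\gamma^{-1}\Gamma FJ_P^{-1}F^T\Gamma.\]
By \eqref{dom}, the operator norm of $\Gamma^{1/2}FJ_P^{-1/2}$ is at most $\sqrt{r(\hat u)}$. Hence $M\le(1-\eps/\gamma)\Gamma$. With $\varphi_\Sigma$ denoting the $N(0,\Sigma)$ density, define
\[\phi(s)=\frac{\varphi_{\Gamma-M}(s)}{\varphi_\Gamma(s)}\,G_0\big(A^{-1}\Gamma(\Gamma-M)^{-1}s\big).\]
These functions are uniformly bounded and uniformly Lipschitz, and their supports lie in a fixed ball. The central limit theorem, which is uniform on $K_1$, gives $\int\phi(s_{\hat u})\,dQ_{\hat u}^n\le1+o(1)$. For large $n$ we may therefore draw the output from the known sub-probability measure $(1-\eps)\phi(s_{\hat u})Q_{\hat u}^n$. This gives
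\begin{equation}\label{rho}
\rho(u,z)=\E_u\Big[1_{\mathcal E}\,\phi(s_{\hat u}(z))\,\frac{q_{\hat u}^n(z)}{q_u^n(z)}\Big].
\end{equation}

\emph{Step 2: a uniform tail bound.}
For $v\in K_1$ we have
\[m^{-1}\log(p_{\hat u}^m/p_v^m)=I_P(\hat u,v)+(\bar X-p(\hat u))\cdot(\log p(\hat u)-\log p(v)).\]
On $\mathcal E$, the last term and its gradient vanish at $v=\hat u$, so this term is $O(n^{-1/4}|v-\hat u|^2)$. Consequently,
\begin{equation}\label{lik}
\log(p_{\hat u}^m/p_v^m)=(1+O(n^{-1/4}))\,mI_P(\hat u,v),
\end{equation}
uniformly in $v\in K_1$.

Let $\dist(u,K)\le2/\sqrt n$ and put $h=\sqrt n(\hat u-u)$. Where the integrand in \eqref{rho} is non-zero, we have $|s_{\hat u}|\le C$, and hence
\begin{equation}\label{sh}
|s_u|\le C(1+|h|).
\end{equation}
Moving $u$ to a nearest point of $K$ changes $nI_P(\hat u,u)$ and $nI_Q(\hat u,u)$ by $O(1+|h|)$. Thus \eqref{dom} yields
\begin{align*}
\log\frac{q_{\hat u}^n(z)}{q_u^n(z)}&=nI_Q(\hat u,u)+\sqrt n\,(f(\hat u)-f(u))\cdot s_{\hat u}\\
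&\le n\,r(\hat u)I_P(\hat u,u)+C(1+|h|).
\end{align*}
Since $m\ge(r(\hat u)+\eps)n$ on $\mathcal E$, comparison with \eqref{lik} gives, for large $n$,
\[\frac{q_{\hat u}^n(z)}{q_u^n(z)}\le Ce^{-|h|^2/C}\,\frac{p_{\hat u}^m}{p_u^m}.\]

Now restrict $h$ to the unit cube centred at $j\in\mathbb Z^l$. If this is possible, fix $v\in K_1$ with $\sqrt n(v-u)$ in that cube. By \eqref{lik}, $p_{\hat u}^m\le Cp_v^m$ there, and $p_v^m/p_u^m$ has mean one given the pilot sample. The cube therefore contributes at most
\begin{equation}\label{cube}
Ce^{-|j|^2/C}
\end{equation}
to \eqref{rho}, uniformly in $n$, $u$ and $z$.

The same estimate controls derivatives. Written as a finite sum over the data, \eqref{rho} depends on $u$ only through the likelihood of the two samples divided by $q_u^n(z)$. Apply $n^{-|\beta|/2}\partial_u^\beta$, with $|\beta|\ge1$, to the logarithm of this ratio. The result is $O(1+|h|)$: the pilot sample has size $O(\sqrt n)$, the score of the second sample vanishes at $\hat u$, and \eqref{sh} holds. Summing \eqref{cube} against polynomials in $|j|$, we obtain
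\begin{equation}\label{der}
n^{-|\beta|/2}|\partial_u^\beta\rho(u,z)|\le C_\beta\qquad\text{for every }\beta.
\end{equation}

\emph{Step 3: the local limit.}
Consider any sequence $(u_n,z^{(n)})$ with $\dist(u_n,K)\le2/\sqrt n$. Along a subsequence, $u_n\to u\in K$, and $s_{u_n}(z^{(n)})$ either tends to infinity or converges to some $s$. In the first case, $\rho(u_n,z^{(n)})\to0$ by \eqref{sh} and \eqref{cube}.

In the second case we use the asymptotic normality of maximum likelihood estimates. It holds under $u_n$ because $\hat u$ is a smooth function of $\bar X$ near $p(K)$, by the implicit function theorem. Thus $\gamma\to\gamma_0=r(u)+2\eps$ in probability, the probability of $\mathcal E$ tends to one, and $h$ converges in law to $N(0,(\gamma_0J_P)^{-1})$. From now on, matrices are evaluated at $(u,\gamma_0)$. The limit $\xi$ of $\Gamma Fh$ has law $N(0,M)$, and jointly in law
\[s_{\hat u}\to s-\xi,\qquad\frac{q_{\hat u}^n}{q_{u_n}^n}\to\frac{\varphi_\Gamma(s-\xi)}{\varphi_\Gamma(s)}.\]
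By \eqref{cube} we may pass to the limit in \eqref{rho}. If $\zeta\sim N(0,\Gamma-M)$ is independent of $\xi$, the limit is
\begin{align*}
\frac{\E[\phi(s-\xi)\varphi_\Gamma(s-\xi)]}{\varphi_\Gamma(s)}
&=\E\big[G_0\big(A^{-1}\Gamma(\Gamma-M)^{-1}\zeta\big)\,\big|\,\zeta+\xi=s\big]\\
&=\E\big[G_0((s+\zeta')/A)\big]=:\rho_\infty(s).
\end{align*}
Here $\zeta'$ is a centred Gaussian vector whose covariance does not depend on $s$ or $A$ and is bounded uniformly in $u$. In particular, $|\rho_\infty(s)-G_0(s/A)|\le C'/A$, and the derivatives of $\rho_\infty$ of orders $1,\dots,b+3$ are bounded by $C'/A$.

\emph{Step 4: conclusion.}
Suppose in addition that $u_n\in K_{\sqrt n}$. By Step 3, the functions $v\mapsto\rho(u_n+v/\sqrt n,z^{(n)})$ converge pointwise on the unit ball, either to $0$ or to $\rho_\infty(s-\Gamma Fv)$. By \eqref{der} and the Arzel\`a--Ascoli theorem, their derivatives converge as well.

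On the other hand, Taylor's formula gives
\[\log\Lambda_j=A^{-1}e_j\cdot s_u-A^{-2}g_j(u),\]
where $\|g_j\|_1$ is bounded uniformly in $n$ and $A$. Hence $|\chi-G(s_u/A)|\le C'/A$, and $n^{-|\beta|/2}|\partial_u^\beta\chi|\le C'/A$ for $1\le|\beta|\le b+3$. Since the sequence was arbitrary,
\[\limsup_{n\to\infty}\ \max_z\|\rho(\cdot,z)-\chi(\cdot,z)\|_{\sqrt n}\le\eps'/2+C'/A.\]
It remains to choose $A$ large.
\end{proof}

\begin{theorem}\label{fin}
Let $P$ and $Q$ have finite sample spaces. There is a constant $C$ such that, for each $\eps\in(0,1/2)$ and all large $n$, some $n$-simulator has cost at most $(r(u)+C\eps)n$ on $U$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{approx} with $\eps'=\eps/C_0$, and put $g=(1-\eps)(\chi-\rho)/\eps$. By \eqref{tele},
\begin{equation}\label{decomp}
Q_u^n=(1-\eps)\rho\,Q_u^n+2\eps\,\frac{1+g}2\,Q_u^n+\eps(1-\eps)\sum_{j=1}^{2k}\chi_1\cdots\chi_j\,Q_{j,u}^n.
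\end{equation}
The first term is the output law of the attempt in Lemma~\ref{approx}. We show that $\frac{1+g}2Q_u^n$ and $\chi_1\cdots\chi_jQ_{j,u}^n$ are output laws of attempts of cost at most $Cn$, where $C$ does not depend on $\eps$ or $A$. Lemma~\ref{mix} then proves the theorem.

A single observation from $Q_u$ or $Q_{j,u}$ can be produced at bounded cost. Indeed, propose a point of the sample space uniformly, accept it with a coin of its probability from Lemma~\ref{coin}(ii), and repeat until acceptance. Thus a sample $z$ from $Q_u^n$ or $Q_{j,u}^n$ costs at most $Cn$.

It remains to accept $z$ with the appropriate probability. Since $C_0\|g(\cdot,z)\|_{\sqrt n}\le1$, Lemma~\ref{coin}(i) gives a coin of probability $(1+g)/2$ at cost $C_0n$. Next, put $\kappa=\lceil\sqrt n\rceil$. The log-odds of $\chi_j(u,z)$ are $t+\kappa\tilde g(u)$, where $t$ does not depend on $u$ and
\[\tilde g(u)=\frac n\kappa\Big(D\Big(f(u)+\frac{e_j}{A\sqrt n}\Big)-D(f(u))\Big),\qquad\|\tilde g\|_1\le C.\]
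By Lemma~\ref{coin}(iii), a coin of probability $\chi_j$ costs at most $Cn$. Independent tosses give the products $\chi_1\cdots\chi_j$.
\end{proof}

\section{The comparison theorem}\label{general}

We now remove the assumption of finite sample spaces.

\begin{theorem}\label{main}
Let $P$ and $Q$ be regular families on $O$, with $P$ non-degenerate, and let $U$ be a bounded open set with closure in $O$. Define $r$ by \eqref{rate}. Every $n$-simulator has cost at least $n\,r(u)$ at every $u\in U$. Moreover, there are $n$-simulators whose stopping times $\tau_n$ satisfy
\[\lim_{n\to\infty}\ \sup_{u\in U}\Big|\frac{\E_u[\tau_n]}n-r(u)\Big|=0.\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lower}. For the upper bound, fix $\eta\in(0,1)$ and use only the grouped observations $P'$ of Lemma~\ref{basic}(ii). Norms and constants below refer to $P'$, and the constants do not depend on the small number $\eps$.

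Put $\bar q(z)=e\sup_{u\in K_1}q_u(z)$. By Lemma~\ref{coin}(iv), a coin of probability $q_u(z)/\bar q(z)$ costs at most $T(z)=C(1+\|\ell_z\|_1)^C$, where we take $C\ge1$. By \eqref{reg}, $\int T\bar q\,d\lambda<\infty$.

The functions $\ell_z$ lie in a space that is separable for $\|\cdot\|_1$. We can therefore partition the sample space of $Q$ into measurable sets $S_0,\dots,S_k$, with $k\ge1$, such that $\int_{S_0}T\bar q\,d\lambda\le\eps$ and, for $i\ge1$,
\[\lambda(S_i)>0,\qquad\|\ell_z-\ell_{z'}\|_1\le\eps^2\quad(z,z'\in S_i).\]
Put $\varrho=0$ on $S_0$ and
\[\varrho(u,z)=\int e^{\ell_{z'}(u)-\ell_z(u)}\lambda(dz'\mid S_i)\qquad(z\in S_i,\ i\ge1).\]
Then $\|\varrho(\cdot,z)-1\|_1\le C\eps^2$ for $z\notin S_0$. With $w_i(u)=(1-\eps)Q_u(S_i)$, we have
\begin{equation}\label{labels}
Q_u=\sum_{i=1}^kw_i(u)\lambda(\cdot\mid S_i)+R_u,\qquad R_u=(1-(1-\eps)\varrho)Q_u.
\end{equation}
For small $\eps$, the measure $R_u$ is positive. Its mass is $w_0(u)=1-\sum_{i\ge1}w_i(u)\ge\eps$.

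The vectors $w(u)=(w_0(u),\dots,w_k(u))$ form a smooth positive family on a finite set of labels. A label can be generated from an observation of $Q_u$ without knowing $u$, so $I_w\le I_Q$. By Theorem~\ref{fin}, $n$ independent labels can be simulated exactly at cost
\[n\big(r(u)/(1-\eta)+o(1)\big),\]
uniformly on $U$. Replace each label $i\ge1$ by a draw from $\lambda(\cdot\mid S_i)$, which needs no observations. By \eqref{labels}, it remains to replace each label $0$ by a draw from $R_u/w_0(u)$.

For this, propose $z$ from the normalisation of the finite measure
\[\bar\lambda=(1_{S_0}+2\eps1_{S_0^c})\,\bar q\,\lambda.\]
Toss a coin of probability $q_u(z)/\bar q(z)$. If $z\notin S_0$, also toss a coin of probability $(1+g)/2$, where $g=(1-\eps)(1-\varrho)/\eps$. This coin is available from Lemma~\ref{coin}(i), since $\|g\|_1\le C\eps$. Accept $z$ if all tosses show heads.

The output law of this attempt is $R_u$ divided by the mass of $\bar\lambda$. Repeating it until acceptance therefore gives the law $R_u/w_0(u)$, at cost at most
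\[\frac1{w_0(u)}\int(T+C_0)\,d\bar\lambda\le\frac{C\eps}{w_0(u)}.\]
The expected number of labels $0$ is $nw_0(u)$, so these draws add at most $C\eps n$ to the cost. Letting first $n\to\infty$, then $\eps\to0$ and finally $\eta\to0$, a diagonal choice gives the result.
\end{proof}

\begin{corollary}\label{transfer}
For every $\eps>0$ there is $C$ with the following property. To any sequential procedure $(\tau,d)$ based on $Q$ there corresponds a procedure $(\tau',d')$ based on $P$ such that, for every $u\in U$, the decisions $d$ and $d'$ have the same law and
\[\E_u[\tau']\le(r(u)+\eps)\E_u[\tau]+C.\]
\end{corollary}

\begin{proof}
Fix an $n$-simulator of cost at most $(r(u)+\eps)n$. Run $(\tau,d)$ on its output, calling the simulator again whenever more data are needed. Whether a call is made is decided before that call begins. By Wald's identity,
\[\E_u[\tau']\le(r(u)+\eps)\,n\,\E_u\big[\lceil\tau/n\rceil\big]\le(r(u)+\eps)(\E_u[\tau]+n).\qedhere\]
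\end{proof}

This gives a sequential counterpart of Blackwell's theorem. For a prior on $U$, a decision space and a non-negative loss, let $V_P(c)$ and $V_Q(c)$ be the Bayes risks in the two models when each observation costs $c$.

\begin{corollary}\label{blackwell}
The following are equivalent.
\begin{itemize}
\item[(i)] $I_P(u,v)\ge I_Q(u,v)$ for all $u,v\in U$.
\item[(ii)] For every $\eps>0$ there is $C$ such that $V_P(c)\le(1+\eps)V_Q(c)+Cc$ for all priors, decision spaces and losses, and all $c>0$.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds, then $r\le1$, and (ii) follows from Corollary~\ref{transfer}. Conversely, take $u,v$ with $Q_u\ne Q_v$, prior weights $\pi$ and $1-\pi$, and the $0$--$1$ loss. The classical asymptotics for two simple hypotheses \cite{Ch59} state that
\[V_P(c)\sim c\log(1/c)\Big(\frac\pi{I_P(u,v)}+\frac{1-\pi}{I_P(v,u)}\Big)\qquad(c\to0),\]
and likewise for $Q$. In (ii), let $c\to0$, then $\eps\to0$, and then $\pi\to1$.
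\end{proof}

\begin{remark}
Random sample sizes are essential here. A fixed number of coin tosses has bounded likelihood ratios, so it cannot reproduce even one observation from a normal location family.
\end{remark}

\section{Sequential testing with an arbitrary prior}\label{testing}

We return to \eqref{expfam} and \eqref{V}. Let $\sigma^2=B''(\theta_0)$. Recall that $V_W(c)$ is the Bayes risk, for the same prior, when one observes $\sigma(\Theta-\theta_0)t+W_t$ at a price $c$ per unit of time, where $W$ is a standard Wiener process. Randomisation does not lower either risk, as one sees by conditioning on the auxiliary variables.

\begin{theorem}\label{wiener}
For each $\eps\in(0,1)$ there is $C$, depending only on $\eps$, $\nu$ and $\theta_0$, such that for every prior $\mu$ and every $c\in(0,1/2)$,
\begin{align*}
V(c)&\le(1+\eps)V_W(c)+Cc\log(1/c),\\
V_W(c)&\le(1+\eps)V(c)+Cc\log(1/c).
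\end{align*}
\end{theorem}

\begin{proof}
Let $Q_u=N(\sigma(u-\theta_0),1)$. The continuous path can be generated from its values at the integers by inserting independent Brownian bridges. Hence $V_W\le V_Q\le V_W+c$, and it suffices to compare $P$ and $Q$.

We have $I_P(u,v)=\frac12B''(w)(u-v)^2$ for some $w$ between $u$ and $v$. Choose $\Delta>0$ so small that $U=(\theta_0-2\Delta,\theta_0+2\Delta)$ has closure in $N^\circ$, and that both $I_Q/I_P$ and $I_P/I_Q$ are at most $1+\eps/4$ on $U$. Given a test $(\tau,d)$ based on $Q$, Corollary~\ref{transfer} provides a test $(\tau',d')$ based on $P$. For $u\in U$, it has the same error probability and
\[\E_u[\tau']\le(1+\eps/2)\E_u[\tau]+C.\]

To handle $u\notin U$, begin with $\lceil C_1\log(1/c)\rceil$ preliminary observations. Accept $H_1$ if their mean is at least $B'(\theta_0+\Delta)$, and accept $H_0$ if it is at most $B'(\theta_0-\Delta)$. The family is stochastically increasing, so Chernoff's bound allows us to choose $C_1$ with two properties. A wrong decision at this stage has probability at most $c$ for every $u$, and the absence of a decision has probability at most $c$ for every $u\notin U$.

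If no decision has been made, run $(\tau',d')$, but stop with an arbitrary decision after $T=\lceil3/(\eps c)\rceil$ observations. For $u\in U$, the truncation adds at most $(\eps/3)c\,\E_u[\tau']$ to the error probability. For $u\notin U$, the second stage contributes at most $c(1+cT)\le Cc$ to the risk.

Since $(1+\eps/3)(1+\eps/2)\le1+\eps$, the risk of the new test at every $u\in N^\circ$ is at most $1+\eps$ times that of $(\tau,d)$, plus $Cc\log(1/c)$. Integration with respect to $\mu$ gives the first inequality. The second follows by interchanging $P$ and $Q$.
\end{proof}

It remains to decide when the additive term is negligible. Assume that both hypotheses have positive prior probability. Let $\theta_-$ be the essential supremum of $\Theta$ under $H_0$, and let $\theta_+$ be its essential infimum under $H_1$. Define
\[I(u)=\begin{cases}I_P(u,\theta_-),&u>\theta_0,\\ I_P(u,\theta_+),&u\le\theta_0,\end{cases}\qquad\mathcal I=\int\frac{\mu(du)}{I(u)}\in(0,\infty].\]
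The first case below belongs to the classical regime of \cite{Sch,KS,Lai}. We include a proof because no regularity of $\mu$ is assumed.

\begin{theorem}\label{every}
For every such prior, as $c\to0$,
\[V(c)\sim\begin{cases}\mathcal I\,c\log(1/c)&\text{if }\mathcal I<\infty,\\ V_W(c)&\text{if }\mathcal I=\infty.\end{cases}\]
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{liminf}
\liminf_{c\to0}\frac{V(c)}{c\log(1/c)}\ge\mathcal I.
\end{equation}
Suppose that the lower limit is finite, and choose $c_j\le e^{-j}$ along which it is attained. Take tests $(\tau_j,d_j)$ of risk at most $V(c_j)+c_j$. By Markov's inequality and the Borel--Cantelli lemma, for $\mu$-almost every $u$ the error probability at $u$ is eventually at most $c_j\log^3(1/c_j)$. For two such points $u,v$ in opposite hypotheses, the argument of Lemma~\ref{lower}, applied to the output $d_j$, gives
\[I_P(u,v)\,\E_u[\tau_j]\ge(1-o(1))\log(1/c_j).\]
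We may take $v$ arbitrarily close to $\theta_-$ if $u>\theta_0$, and arbitrarily close to $\theta_+$ otherwise. Fatou's lemma now yields \eqref{liminf}. If $\mathcal I=\infty$, then $c\log(1/c)=o(V(c))$, and Theorem~\ref{wiener} gives $V\sim V_W$.

Now let $\mathcal I<\infty$. Fix $\eps\in(0,1)$ and points $u_-<\theta_-$ and $u_+>\theta_+$ in $N^\circ$. Put
\[v_i=\theta_-+(1-\eps)^i(u_+-\theta_-),\qquad0\le i\le i_c,\]
where $i_c=O(\log(1/c))$ is the first index with $v_i-\theta_-\le c$. Accept $H_1$ as soon as the likelihood ratio of some $v_i$ against $\theta_-$ exceeds $(i_c+1)/c$. Accept $H_0$ by the symmetric rule built from $\theta_+$ and $u_-$, and truncate the test at $\lceil1/(\eps c)\rceil$ observations.

Under the opposite hypothesis, these likelihood ratios are non-negative supermartingales. A wrong boundary crossing therefore has probability at most $c$. Truncation adds at most $\eps c\,\E_u[\tau]$ to the error probability.

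Consider $u>\theta_0$ with $\theta_-+c<u\le u_+$, and let $v$ be the largest $v_i\le u$. The log-likelihood ratio of $v$ against $\theta_-$ has drift
\[(v-\theta_-)B'(u)-B(v)+B(\theta_-)\ge(1-\eps)I(u),\]
by concavity in $v$. Its increments have second moment at most $C(u-\theta_-)^2\le CI(u)$. By Lorden's inequality \cite{Lo}, the mean overshoot of a random walk with positive drift is at most the second moment of an increment divided by the drift. Wald's identity thus gives
\[\E_u[\tau]\le\frac{(1+o(1))\log(1/c)}{(1-\eps)I(u)},\]
uniformly in these $u$. For $u>u_+$, the same bound holds with $I(u_+)$ in place of $I(u)$, by stochastic monotonicity of the passage time for $v_0$. The remaining points $u>\theta_0$ satisfy $I(u)\le Cc^2$. They have prior mass at most $Cc^2\mathcal I$ and bounded risk.

The points $u\le\theta_0$ are treated symmetrically, and hence
\[\limsup_{c\to0}\frac{V(c)}{c\log(1/c)}\le\frac{1+\eps}{1-\eps}\int\frac{\mu(du)}{I(u_-\vee(u\wedge u_+))}.\]
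Let $\eps\to0$, let $[u_-,u_+]$ increase to $N^\circ$, and use dominated convergence.
\end{proof}

\begin{remark}
The case $\mathcal I=\infty$ includes all priors with a positive continuous density at $\theta_0$. It also includes discrete, singular and oscillating priors for which no scaling limit exists. For each of them, the proof of Theorem~\ref{wiener} converts optimal Wiener tests into asymptotically Bayes tests for the original observations.
\end{remark}

\section{Further discussion on exact simulation}\label{further}

\subsection{Bernoulli factories}
Let $U$ be an open interval with closure in $(0,1)$, and let $f$ be a smooth map from a neighbourhood of $\bar U$ into $(0,1)$. Write $D(p\|p')$ for the divergence between two Bernoulli laws and $\mathcal H(p)$ for the entropy in bits. By Theorem~\ref{main}, the optimal asymptotic number of $p$-tosses per exact $f(p)$-toss is
\[r(p)=\sup_{p'\in U,\ p'\ne p}\frac{D(f(p)\|f(p'))}{D(p\|p')}.\]
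If the tosses are the only source of randomness, the entropy bound considered in \cite{NP} applies as well. These are the only two obstructions.

\begin{corollary}
Put $r_0(p)=\max\{r(p),\mathcal H(f(p))/\mathcal H(p)\}$. Every $n$-simulator without auxiliary randomisation has cost at least $n\,r_0(p)$. For each $\eps>0$, there are such simulators with $\limsup_n\E_p[\tau_n]/n\le r_0(p)+\eps$ for all $p\in U$.
\end{corollary}

\begin{proof}
The stopped sequence has entropy $\E_p[\tau]\mathcal H(p)$ and determines the output. Together with Lemma~\ref{lower}, this gives the lower bound.

For the upper bound we use two classical facts. First, a known finite distribution can be sampled exactly with a mean number of fair bits that exceeds its entropy by at most $2$ \cite{KY}. Second, from the order of $m$ tosses containing $s$ heads, one can extract a string of mean length $\log_2\binom ms-O(1)$ that is uniform given $s$ and its length \cite{El}. This length never exceeds $\log_2\binom ms$.

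By repeating a fixed simulator from Theorem~\ref{main}, we obtain randomised $n$-simulators with $\tau/n\to r_1(p)\le r(p)+\eps$ in $L^1$. Retain only the number $Y$ of heads in the output. Read the input in batches of $m=\lceil\sqrt n\rceil$ tosses, and shuffle each batch before using it. After each batch, the resulting rule either continues or announces one of $n+1$ values of $Y$. The conditional probabilities of these actions are known functions of the batch totals.

Implement these choices directly with fair bits, obtained from separate tosses by von Neumann's method. This uses $O(\sqrt n\log n)$ additional tosses on average, and it makes $Y$ a function of the batch totals and the separate tosses.

It remains to choose uniformly among the $\binom nY$ arrangements of the output. The number of fair bits needed, divided by $n$, tends to $\mathcal H(f(p))$ in $L^1$. Extract these bits from the orders within the batches already read, and then from new batches if necessary. The extracted bits are fair and independent of $Y$. The number supplied by the old batches, divided by $n$, tends to $r_1(p)\mathcal H(p)$ in $L^1$. By Wald's identity, the expected number of new tosses is
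\[n\big(\mathcal H(f(p))/\mathcal H(p)-r_1(p)\big)^++o(n).\]
The total cost per output therefore tends to $\max\{r_1(p),\mathcal H(f(p))/\mathcal H(p)\}$.
\end{proof}

\begin{example}
Let $f(p)=2p$ and $\bar U\subset(0,1/2)$. Letting $p'\to p$ gives $r(p)\ge2(1-p)/(1-2p)>2$, whereas $\mathcal H(2p)\le2\mathcal H(p)$. The entropy bound is thus attained nowhere. The Fisher information bound is not sharp in general either: it vanishes at a critical point of a non-constant $f$, while $r$ is positive there.
\end{example}

\subsection{Remaining questions}
Theorem~\ref{main} gives no rate for the remainder $o(n)$, and accordingly the constants in Corollary~\ref{transfer} and Theorem~\ref{wiener} are not explicit. The true order of this remainder is left open. So is the question of whether \eqref{rate} remains optimal, when it is finite, for parameter sets that are not relatively compact.

\begin{thebibliography}{99}

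\bibitem{Ba} J. A. Bather, Bayes procedures for deciding the sign of a normal mean, \emph{Proc. Cambridge Philos. Soc.} 58 (1962).

\bibitem{BW} E. Bayraktar and Y. Wang, Convex order and preservation of convexity for Bayesian posterior updates, arXiv:2609.05065 (2026).

\bibitem{BPRF} A. Beskos, O. Papaspiliopoulos, G. O. Roberts and P. Fearnhead, Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes, \emph{J. Roy. Statist. Soc. B} 68 (2006).

\bibitem{BY} P. J. Bickel and J. A. Yahav, On the Wiener process approximation to Bayesian sequential testing problems, \emph{Proc. Sixth Berkeley Symp.} 1 (1972).

\bibitem{Bl} D. Blackwell, Equivalent comparisons of experiments, \emph{Ann. Math. Statist.} 24 (1953).

\bibitem{Ch59} H. Chernoff, Sequential design of experiments, \emph{Ann. Math. Statist.} 30 (1959).

\bibitem{Ch} H. Chernoff, Sequential tests for the mean of a normal distribution, \emph{Proc. Fourth Berkeley Symp.} 1 (1961).

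\bibitem{EV} E. Ekstr\"om and J. Vaicenavicius, Bayesian sequential testing of the drift of a Brownian motion, \emph{ESAIM Probab. Stat.} 19 (2015).

\bibitem{EW} E. Ekstr\"om and Y. Wang, Bayesian sequential composite hypothesis testing in discrete time, arXiv:2108.10866 (2021).

\bibitem{El} P. Elias, The efficient construction of an unbiased random sequence, \emph{Ann. Math. Statist.} 43 (1972).

\bibitem{FFHT} M. U. Farooq, T. Fritz, E. Haapasalo and M. Tomamichel, Matrix majorization in large samples, \emph{IEEE Trans. Inform. Theory} 70 (2024).

\bibitem{GLR} F. B. Gon\c{c}alves, K. {\L}atuszy\'nski and G. O. Roberts, Barker's algorithm for Bayesian inference with intractable likelihoods, \emph{Braz. J. Probab. Stat.} 31 (2017).

\bibitem{Gr} E. Greenshtein, Comparison of sequential experiments, \emph{Ann. Statist.} 24 (1996).

\bibitem{GT} E. Greenshtein and E. Torgersen, Statistical information and expected number of observations for sequential experiments, \emph{J. Statist. Plann. Inference} 59 (1997).

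\bibitem{HNP} O. Holtz, F. Nazarov and Y. Peres, New coins from old, smoothly, \emph{Constr. Approx.} 33 (2011).

\bibitem{KO} M. S. Keane and G. L. O'Brien, A Bernoulli factory, \emph{ACM Trans. Model. Comput. Simul.} 4 (1994).

\bibitem{KS} J. Kiefer and J. Sacks, Asymptotically optimum sequential inference and design, \emph{Ann. Math. Statist.} 34 (1963).

\bibitem{KY} D. E. Knuth and A. C. Yao, The complexity of nonuniform random number generation, in \emph{Algorithms and Complexity}, Academic Press, 1976.

\bibitem{Lai} T. L. Lai, Nearly optimal sequential tests of composite hypotheses, \emph{Ann. Statist.} 16 (1988).

\bibitem{LC} L. Le Cam, \emph{Asymptotic Methods in Statistical Decision Theory}, Springer, 1986.

\bibitem{Lo} G. Lorden, On excess over the boundary, \emph{Ann. Math. Statist.} 41 (1970).

\bibitem{Me} L. Mendo, An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series, \emph{Stochastic Process. Appl.} 129 (2019).

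\bibitem{MS} S. Morris and P. Strack, The Wald problem and the relation of sequential sampling and ex-ante information costs, working paper (2019).

\bibitem{MPST} X. Mu, L. Pomatto, P. Strack and O. Tamuz, From Blackwell dominance in large samples to R\'enyi divergences and back again, \emph{Econometrica} 89 (2021).

\bibitem{NP} \c{S}. Nacu and Y. Peres, Fast simulation of new coins from old, \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{PST} L. Pomatto, P. Strack and O. Tamuz, The cost of information: the case of constant marginal costs, \emph{Amer. Econ. Rev.} 113 (2023).

\bibitem{Sch} G. Schwarz, Asymptotic shapes of Bayes sequential testing regions, \emph{Ann. Math. Statist.} 33 (1962).

\end{thebibliography}

\end{document}
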